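\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\nt}{\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Unavoidable discs by a length--area argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pres found a series condition which is necessary, and under a separation hypothesis sufficient, for a family of discs in the unit disc to be unavoidable for Brownian motion. We give a short proof of this theorem from Jensen's formula, the maximum principle and the Cauchy--Schwarz inequality. It uses no capacities, Whitney decomposition or Wiener-type criterion.
\end{abstract}

\section{Introduction}

Write $B(x,r)=\{z\in\mathbb{C}:|z-x|<r\}$ and $B=B(0,1)$, and let $\sigma$ be arclength on $\partial B$ divided by $2\pi$. Let $E$ be the union of pairwise disjoint closed discs $\overline{B}(x_k,r_k)\subset B\setminus\{0\}$ $(k\geq1)$, where
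\[
|x_k|\to1 \quad\mbox{and}\quad q:=\sup_k\frac{r_k}{1-|x_k|}<1 .
\]
The domain $\Omega=B\setminus E$ is known as a \emph{champagne subregion} of $B$. Its harmonic measure at $x$ will be written $\omega_x$. The set $E$ is called \emph{unavoidable} if $\omega_0(E)=1$, which means that Brownian motion from $0$ almost surely meets $E$ before $\partial B$.

That very small discs can be unavoidable was discovered by Akeroyd \cite{ak}.
\medskip

\nt\textbf{Theorem A} \emph{There are unavoidable sets $E$ with $\sum_k r_k$ arbitrarily small.}
\medskip

\nt For evenly spread centres, the exact threshold is due to Ortega-Cerd\`a and Seip \cite{os}.
\medskip

\nt\textbf{Theorem B} \emph{Assume that $\inf_{j\neq k}|x_j-x_k|/(1-|x_k|)>0$ and that, for a fixed $a\in(0,1)$, each disc $B(x,a(1-|x|))$ with $x\in B$ contains some $x_k$. If $r_k=(1-|x_k|)\phi(|x_k|)$ with $\phi:[0,1)\to(0,1)$ decreasing, then unavoidability of $E$ is equivalent to the divergence of}
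\[
\int_0^1\frac{dt}{(1-t)\log(1/\phi(t))}.
\]

O'Donovan \cite{od} extended Theorem B to dimensions three and higher, where Gardiner and Ghergu \cite{gg} also treated irregular configurations. The planar counterpart of their result is the following theorem of Pres \cite[Theorem 1.1]{pres}, who used it to refine Theorems A and B. Our purpose is to give it a simpler proof.

\begin{theorem}[Pres]\label{main}
The following hold for every champagne subregion $B\setminus E$.
\begin{itemize}
\item[(a)] If $E$ is unavoidable, then
\begin{equation}\label{series}
S(y):=\sum_k\frac{(1-|x_k|)^2}{|y-x_k|^2}\left\{\log\frac{1-|x_k|}{r_k}\right\}^{-1}=\infty
\quad\mbox{for $\sigma$-a.e. }y\in\partial B.
\end{equation}
Consequently $\sum_k(1-|x_k|)^2/|y-x_k|^2$ also diverges $\sigma$-a.e.
\item[(b)] If \eqref{series} holds and
\begin{equation}\label{sep}
\eta:=\inf_{j\neq k}\frac{|x_k-x_j|}{1-|x_k|}\left\{\log\frac{1-|x_k|}{r_k}\right\}^{1/2}>0,
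\end{equation}
then $E$ is unavoidable.
\end{itemize}
\end{theorem}

The proof in \cite{pres} follows the plan of \cite{gg}. It rests on Ess\'en's Wiener-type criterion for minimal thinness \cite{essen} and on the quasiadditivity theorem of Aikawa and Borichev \cite{ab}, which are linked by comparing two capacities on rescaled Whitney squares. Mimica and Vondra\v{c}ek \cite{mv} carried the same plan over to censored stable processes. Hansen \cite{han} simplified it for the related problem of avoidability at infinity, but still passes through a Wiener test and a quasiadditivity estimate.

We dispense with both of these tools. If $E$ is avoidable then, for a set of points $y$ of positive measure, there is a subharmonic function $u\not\equiv0$ that vanishes on $E$ and lies between $0$ and the Poisson kernel $h$ with pole $y$. By Jensen's formula, $u/h$ has a finite weighted Dirichlet integral. We then apply the Cauchy--Schwarz inequality twice, along circles about $y$ and along rays from the points $x_k$, and obtain $S(y)<\infty$.

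Several ingredients are borrowed. The reduction \eqref{red} to individual Poisson kernels goes back to Lundh \cite{lundh} (see \cite[Section 2.1]{od}) and is also the first step in \cite{pres}. Part (a) is proved by the familiar method of adding one barrier for each disc, as in \cite{os,od}. The idea of enlarging each disc until its area is proportional to its capacity comes from \cite{ab}. Lemma \ref{energy} is a standard estimate of Littlewood--Paley type (compare \cite{bdl}). The conclusion of Lemma \ref{level} is a case of the integral test for minimally thin sets that originates with Beurling, Maz'ya and Dahlberg \cite{beu,maz,dah}; its proof below uses a weak form of Hardy's inequality, which Aikawa \cite{aik} earlier applied to minimal thinness. What we add is the direct length--area route from Lemma \ref{energy} to the series. None of the results just mentioned is assumed. We need only basic facts about subharmonic functions and the Dirichlet problem, which can be found in \cite{ran}.

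\section{Proof of Theorem \ref{main}}

Put $d_k=1-|x_k|$ and $L_k=\log(d_k/r_k)$, so that $L_k\geq\log(1/q)>0$. Area measure is denoted by $dx$. Note that a compact subset of $B$ meets only finitely many of the discs.

For $y\in\partial B$ let $h(x)=h_y(x)=(1-|x|^2)/|x-y|^2$, and define $u=u_y$ by
\[
u(x)=h(x)-\int_E h\,d\omega_x\quad(x\in\Omega),\qquad u=0\ \mbox{ on }E.
\]
Let $E_n$ be the union of the first $n$ discs. The integral above is the increasing limit of $H_n(x)=\int_{E_n}h\,d\omega_x$, the Perron solution in $\Omega$ for the continuous boundary function $h1_{E_n}$. Any nonnegative superharmonic function $v$ on $B$ with $v\geq h$ on $E$ majorises each $H_n$, and so satisfies
\begin{equation}\label{comp}
v\geq h-u\quad\mbox{on }B.
\end{equation}
The choice $v=h$ shows that $0\leq u\leq h$, and $u$ is harmonic on $\Omega$ by Harnack's theorem. Since $0\leq u\leq h-H_n$ on $\Omega$ and the points of $\partial E_n$ are regular for the Dirichlet problem, $u$ is continuous on $B$. It is also subharmonic on $B$, because the submean inequality is trivial where $u=0$.

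Since $\int h_y(x)\,d\sigma(y)=1$ for all $x\in B$, Tonelli's theorem gives $\int u_y(0)\,d\sigma(y)=1-\omega_0(E)$. Hence
\begin{equation}\label{red}
E\mbox{ is unavoidable}\iff u_y(0)=0\ \mbox{ for $\sigma$-a.e. }y\in\partial B.
\end{equation}
From now on $y$ is fixed. We shall show that $S(y)<\infty$ implies $u(0)>0$, and that the converse holds under \eqref{sep}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $S(y)<\infty$, and let
\[
v=\frac{1+q}{1-q}\sum_k\frac{h(x_k)}{L_k}\,G_k,\qquad\mbox{where }\ G_k(x)=\log\frac{|1-\overline{x_k}x|}{|x-x_k|}.
\]
Since $h(x_k)\leq2d_k/|y-x_k|^2$ and $G_k(0)=\log(1/|x_k|)=O(d_k)$, we have $v(0)<\infty$. Thus $v$ is positive and superharmonic on $B$. On $\overline{B}(x_k,r_k)$ we have $G_k\geq\log(d_k/r_k)=L_k$, and $h\leq\frac{1+q}{1-q}h(x_k)$ by Harnack's inequality in $B(x_k,d_k)$. Therefore $v\geq h$ on $E$.

If $u(0)=0$, then $u\equiv0$ because $\Omega$ is connected, and \eqref{comp} gives $v\geq h$ on $B$. The mean of $G_k$ over $\partial B(0,r)$ is $\min\{G_k(0),\log(1/r)\}$, so the mean of $v$ tends to $0$ as $r\to1$, by dominated convergence. This is a contradiction, since the mean of $h$ is $1$. Hence $u(0)>0$, and \eqref{series} follows from \eqref{red}. The last assertion of (a) holds because $L_k\geq\log(1/q)$.
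\end{proof}

\subsection{A length--area estimate}

We work with the continuous function $f=u/h$, which takes values in $[0,1]$ and vanishes on $E$. Let $g=|\nabla f|$ on $\Omega$ and $g=0$ on $E$. If $\Gamma\subset B$ is a closed line segment or circular arc from $x$ to $x'$, then
\begin{equation}\label{path}
|f(x)-f(x')|\leq\int_\Gamma g\,ds,
\end{equation}
since $\Gamma$ splits into finitely many pieces, each lying in $E$ or, apart from its endpoints, in $\Omega$. We also put
\[
w(x)=\frac{1-|x|^2}{|x-y|}=|x-y|\,h(x),
\]
and note that $0<w\leq2$ on $B$.

\begin{lemma}\label{energy}
We have $\int_B w^2g^2\,dx\leq2\pi$.
\end{lemma}

\begin{proof}
Let $F=hf^2$, so that $0\leq F\leq h$. On $\Omega$ both $h$ and $hf$ are harmonic, whence $h\Delta f+2\nabla h\cdot\nabla f=0$ and
\[
\Delta F=2f\,(h\Delta f+2\nabla h\cdot\nabla f)+2h|\nabla f|^2=2hg^2.
\]
As $F$ is continuous, nonnegative and zero on $E$, it is subharmonic on $B$. Its distributional Laplacian is therefore a measure $\mu\geq2hg^2\,dx$. Jensen's formula gives
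\[
\frac1{2\pi}\int_{B(0,r)}\log\frac{r}{|x|}\,d\mu(x)=\int F(rz)\,d\sigma(z)-F(0)\leq h(0)=1\qquad(0<r<1).
\]
Now let $r\to1$ and use $w^2=(1-|x|^2)h\leq2h\log(1/|x|)$.
\end{proof}

\begin{lemma}\label{level}
Suppose that $c:=u(0)/8>0$, and let $A=\{x\in B:f(x)\leq c\}$. Then
\[
\int_A\frac{dx}{|x-y|^2}<\infty.
\]
\end{lemma}

\begin{proof}
After a rotation, $y=1$. Fix $\rho\in(0,1)$. The arc $B\cap\partial B(1,\rho)$ is parametrised by $\gamma(\theta)=1-\rho e^{i\theta}$ for $|\theta|<\alpha:=\arccos(\rho/2)$, and along it
\[
w(\gamma(\theta))=2\cos\theta-\rho .
\]
This function is concave on $[-\alpha,\alpha]$ and vanishes at $\pm\alpha$.

Since $0\leq u\leq h$, the function $u$ tends to $0$ at each point of $\partial B\setminus\{1\}$. It therefore attains its maximum $M$ over the arc at some point $\gamma(\theta_0)$. The harmonic function
\[
b(x)=\operatorname{Re}\frac{2\rho}{\rho+1-x}
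\]
is positive on $\overline{B}$ and equals $1$ on the arc. By the maximum principle $u\leq Mb$ on $B\setminus\overline{B}(1,\rho)$, so
\[
8c=u(0)\leq2\rho M=2\,w(\gamma(\theta_0))\,f(\gamma(\theta_0)).
\]
As $w\leq2$ and $f\leq1$, this forces both $f(\gamma(\theta_0))\geq2c$ and $w(\gamma(\theta_0))\geq4c$. Since $\alpha-\theta_0<\pi<4$, concavity now yields
\[
w(\gamma(t))\geq c\,(\alpha-t)\qquad(\theta_0\leq t<\alpha).
\]

Let $I(\rho)=\int_{-\alpha}^{\alpha}(w^2g^2)(\gamma(t))\,\rho^2\,dt$. If $\gamma(\theta)\in A$ and $\theta>\theta_0$, then \eqref{path} and the Cauchy--Schwarz inequality give
\[
c^2\leq\left(\int_{\theta_0}^{\theta}g(\gamma(t))\,\rho\,dt\right)^2
\leq I(\rho)\int_{\theta_0}^{\theta}\frac{dt}{c^2(\alpha-t)^2}
\leq\frac{I(\rho)}{c^2(\alpha-\theta)}.
\]
Thus $\theta$ lies within $c^{-4}I(\rho)$ of $\alpha$. In the same way, if $\gamma(\theta)\in A$ and $\theta<\theta_0$, then $\theta$ lies within $c^{-4}I(\rho)$ of $-\alpha$. Hence $\{\theta:\gamma(\theta)\in A\}$ has measure at most $2c^{-4}I(\rho)$. Using polar coordinates about $1$, and then Lemma \ref{energy}, we obtain
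\[
\int_{A\cap B(1,1)}\frac{dx}{|x-1|^2}\leq\frac2{c^4}\int_0^1I(\rho)\,\frac{d\rho}{\rho}\leq\frac2{c^4}\int_Bw^2g^2\,dx\leq\frac{4\pi}{c^4}.
\]
The rest of $A$ contributes at most $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that \eqref{sep} holds and $u(0)>0$, and let $c$ and $A$ be as in Lemma \ref{level}. Put
\[
\varepsilon=\tfrac12\min\bigl\{\eta,\sqrt{\log(1/q)}\bigr\},\qquad s_k=\frac{\varepsilon d_k}{\sqrt{L_k}},\qquad D_k=B(x_k,s_k).
\]
By \eqref{sep} we have $|x_j-x_k|\geq2\max\{s_j,s_k\}$ for $j\neq k$, so the discs $D_k$ are pairwise disjoint. Also $s_k\leq d_k/2$, so $D_k\subset B$ and
\begin{equation}\label{near}
d_k\leq2(1-|x|^2),\qquad|x-y|\leq2|x_k-y|\qquad(x\in D_k).
\end{equation}

Since $f$ vanishes on $\overline{B}(x_k,r_k)$, it follows from \eqref{path} and the Cauchy--Schwarz inequality that, for $r_k<t<s_k$,
\[
f(x_k+te^{i\theta})^2\leq\int_{r_k}^t\frac{d\tau}{\tau}\int_{r_k}^tg(x_k+\tau e^{i\theta})^2\,\tau\,d\tau
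\leq L_k\int_0^{s_k}g(x_k+\tau e^{i\theta})^2\,\tau\,d\tau .
\]
The final bound is trivially valid for $t\leq r_k$ as well. We integrate it over $D_k$ with respect to $t\,dt\,d\theta$ and use \eqref{near} to get
\[
\int_{D_k}f^2\,dx\leq\frac{\varepsilon^2d_k^2}{2}\int_{D_k}g^2\,dx\leq2\varepsilon^2\int_{D_k}(1-|x|^2)^2g^2\,dx.
\]
Since $1\leq1_A+f^2/c^2$ on $B$, we deduce that
\[
\frac{\pi\varepsilon^2d_k^2}{L_k}=\int_{D_k}dx\leq\int_{D_k}\left(1_A+\frac{2\varepsilon^2}{c^2}(1-|x|^2)^2g^2\right)dx.
\]
Dividing by $|x_k-y|^2$, using \eqref{near} again, and summing over the disjoint discs $D_k$, we arrive at
\[
\pi\varepsilon^2S(y)\leq4\int_A\frac{dx}{|x-y|^2}+\frac{8\varepsilon^2}{c^2}\int_Bw^2g^2\,dx,
\]
which is finite by Lemmas \ref{energy} and \ref{level}. Thus $u_y(0)=0$ whenever $S(y)=\infty$, and \eqref{series} together with \eqref{red} shows that $E$ is unavoidable.
\end{proof}

\end{document}
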